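# Stability of broad spinning solitons in three dimensions: a proof for competing nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that three-dimensional vortex tori with spin 1 are spectrally stable once their energy is large enough. The result holds for the nonlinear Schrödinger equation with any focusing power $p$ and defocusing power $q$, $1<p<q\le5$, and covers every azimuthal index. For arbitrary spin $s$, instability of broad solitons is confined to the indices $2\le n\le 2s-1$. We also prove nonlinear orbital stability against perturbations with a discrete rotational symmetry, which for $s=1$ include the splitting mode $n=2$.

---

A medium that focuses weak light and defocuses strong light can hold a pulse together in all three dimensions. At high energy such a soliton resembles a liquid drop, with a flat interior and a thin surface. For drops without vorticity, stability is well understood [1]. A spinning drop, pierced by a vortex line, is harder to treat. It is an excited state, and azimuthal perturbations often break it into fragments [2].

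The evidence that competing nonlinearities prevent this breakup has been numerical or approximate. Stable rings were found in the two-dimensional (2D) cubic-quintic (CQ) model in Refs. [3,4]. Mihalache *et al.* [5] computed the eigenvalues of 3D tori in the CQ model. They found stability for spin $s=1$ at propagation constants above about $0.13$, with $n=2$ the last unstable azimuthal index, and no stable tori with $s=2$. They also proposed that stabilization by competing nonlinearities is generic. Kartashov *et al.* [6] later computed stable tori with $s=1$ and $2$ in a cubic-quartic model of quantum droplets, and estimated the energy cost of fission.

The rigorous results known to us do not decide the question. Bellazzini and Bonanno [7] treated existence and orbital stability within the cylindrically symmetric class, which excludes azimuthal perturbations. Pego and Warchall [4] proved in 2D that only finitely many indices can be unstable. Their bound grows with the size of the soliton, and the remaining indices were checked numerically.

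Here we prove the stability of all sufficiently broad 3D solitons with $s=1$, for a two-parameter class of competing nonlinearities. To our knowledge, this is the first proof of spectral stability for a bright vortex soliton of the nonlinear Schrödinger equation in a uniform medium. No numerical input is used.

In the normalized variables of Ref. [5], the model is

$$iu_Z+\Delta u+|u|^{p-1}u-|u|^{q-1}u=0,\qquad 1<p<q\le5, \tag{1}$$

where $\Delta$ acts on $x=(X,Y,T)$. The CQ case is $(p,q)=(3,5)$, and the one-component droplet model is $(3,4)$. Equation (1) is globally well posed in $H^1$ [8]. It conserves the energy and the Hamiltonian,

$$E=\int|u|^2,\qquad H=\int\Big[|\nabla u|^2-\frac{2|u|^{p+1}}{p+1}+\frac{2|u|^{q+1}}{q+1}\Big]. \tag{2}$$

Let $r,\theta$ be polar coordinates in the $(X,Y)$ plane. By a *soliton of spin* $s\ge1$ we mean a minimizer of $H$, at fixed $E$, among the fields $U(r,T)e^{is\theta}$. It gives a solution $Ue^{i(s\theta+\kappa Z)}$, with

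$$-\Delta U+s^2r^{-2}U+\kappa U-U^p+U^q=0. \tag{3}$$

We write a perturbation with azimuthal index $n\ge0$ as

$$u=e^{i(s\theta+\kappa Z)}\big[U+(A-B)e^{in\theta}+(A+B)^*e^{-in\theta}\big]. \tag{4}$$

The linearized equation for $\psi=(A,B)$ is

$$\psi_Z=i\sigma\mathcal L_n\psi,\qquad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \mathcal L_n=\begin{pmatrix}L_++n^2/r^2&-2ns/r^2\\-2ns/r^2&L_-+n^2/r^2\end{pmatrix}, \tag{5}$$

$$L_+=-\Delta+\frac{s^2}{r^2}+\kappa-pU^{p-1}+qU^{q-1},\qquad L_-=-\Delta+\frac{s^2}{r^2}+\kappa-U^{p-1}+U^{q-1}. \tag{6}$$

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R^3)$, and let $\ell_\pm$ be the quadratic forms of $L_\pm$. Equation (5) conserves the Hermitian forms $Q_n=\langle\mathcal L_n\psi,\psi\rangle$ and $K=\langle\sigma\psi,\psi\rangle$. Their coefficients are real, so it is enough to estimate them for real $\psi$, when

$$Q_n=\ell_+(A)+\ell_-(B)+\int\frac{n^2(A^2+B^2)-4nsAB}{r^2},\qquad K=2\langle A,B\rangle. \tag{7}$$

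**Theorem.** *For $1<p<q\le5$ and any integer $s\ge1$ there is $E_0$ such that, for every $E\ge E_0$, solitons of spin $s$ exist and the following statements hold.*

*(a) No such soliton has an eigenmode $\psi\propto e^{\lambda Z}$ with $\mathrm{Re}\,\lambda\ne0$ and $n=0$, $n=1$ or $n\ge2s$. For $s=1$, the whole spectrum of the linearized problem is purely imaginary.*

*(b) Linear perturbations composed of the indices $n=1$ and $n\ge2s$ stay bounded in $H^1$ for all $Z$, apart from the uniform drift caused by a transverse Galilean boost.*

*(c) For any integer $m\ge2s$, the set of solitons with spin $s$ and energy $E$ is orbitally stable in $H^1$ under Eq. (1), within the class of fields obeying $u(r,\theta+2\pi/m,T)=e^{2\pi is/m}u(r,\theta,T)$.*

The proof begins with the shape of the soliton. We then show that soft amplitude perturbations $A$ and soft phase perturbations $B$ are almost orthogonal. This gives a positive conserved quantity for $n=1$, from which the higher indices follow.

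Throughout, $R=E^{1/3}$ is large. The positive constants $c,C$, and those implied by $\lesssim$, depend only on $p,q,s$. Integrals are over $\mathbb R^3$ unless another measure is shown. We denote by $\mathcal X$ the space of axisymmetric functions with finite norm $\|A\|_{\mathcal X}^2=\|\nabla A\|^2+\|A/r\|^2+\|A\|^2$. We fix a smooth nondecreasing function $\chi(t)$ equal to $0$ for $t\le1/2$ and to $1$ for $t\ge1$. We will also use the localization formula [9]: if $\sum\eta_i^2=1$, then

$$Q_n(\psi)=\sum_iQ_n(\eta_i\psi)-\int\sum_i|\nabla\eta_i|^2|\psi|^2,$$

and likewise for $\ell_\pm$.

We start with the existence of the solitons. Let $\kappa_*$ be the maximum over $t>0$ of $2t^{p-1}/(p+1)-2t^{q-1}/(q+1)$, attained at $t=U_*$. In the CQ model, $\kappa_*=3/16$ and $U_*^2=3/4$. Define

$$G(t)=\kappa_*t^2-\frac{2t^{p+1}}{p+1}+\frac{2t^{q+1}}{q+1},\qquad h(t)=\frac{G'(t)}{2t},\qquad \varepsilon=\kappa_*-\kappa. \tag{8}$$

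Then $G\ge0$, and $G$ is comparable to $t^2(t-U_*)^2$ on bounded intervals. Apart from $s^2/r^2$, the potentials in $L_+$ and $L_-$ are $G''(U)/2-\varepsilon$ and $h(U)-\varepsilon$.

Minimizing $H$ is equivalent to minimizing $J=H+\kappa_*E=\int[|\nabla U|^2+s^2|U|^2/r^2+G(|U|)]$. Call the infimum $j$. The trial function $U_*\min\{1,r,(\rho-|x|)_+\}$, with $\rho$ of order $R$, gives $j\lesssim R^2$. Dilating a function $V$ until its energy is $E$ gives

$$J(V)\ge j\,\|V\|^2/E\qquad\text{for }\|V\|^2\le E, \tag{9}$$

with strict inequality if $0<\|V\|^2<E$.

The usual concentration-compactness argument [10] now applies. Since $j<\kappa_*E$, a minimizing sequence $U_k$ cannot tend to zero in $L^{p+1}$, so some unit ball retains a fixed amount of energy. Axial symmetry keeps this ball at a bounded distance from the axis. After shifts in $T$, a subsequence therefore has a weak limit $U\ne0$. The Brezis–Lieb splitting $J(U_k)=J(U)+J(U_k-U)+o(1)$ and Eq. (9) force $\|U\|^2=E$ and strong convergence.

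Thus minimizers exist, and minimizing sequences are precompact up to shifts. Each minimizer is positive for $r>0$ after removal of a constant phase. The Pohozaev identity $\|\nabla u\|^2+3\int G(U)=3\varepsilon E$ and the maximum principle give

$$0<\varepsilon\lesssim1/R,\qquad U\le U_*+C/R. \tag{10}$$

In particular $\kappa>0$, so the soliton decays exponentially. Moving planes in the $T$ direction [11] show that, after a shift, $U$ is even in $T$ and $U_T\le0$ for $T>0$.

The function $v=U/r^s$, regarded as a function on $\mathbb R^{2s+2}\times\mathbb R$, is a positive solution of $-\Delta v+(h(U)-\varepsilon)v=0$. The potential is uniformly bounded, so Harnack's inequality and the interior gradient estimate give $|\nabla v|\lesssim v$. Hence

$$|U_T|+|U_r-sU/r|\lesssim U\lesssim\min(1,r). \tag{11}$$

The identity $L_-U=0$ and the second variation at the minimizer give

$$\ell_-(U\varphi)=\int U^2|\nabla\varphi|^2,\qquad \ell_+(A)\ge0\ \text{ if }\ \langle A,U\rangle=0. \tag{12}$$

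To treat unconstrained $A$, put $\Psi=x\cdot\nabla U$ and $\Xi=(h(U)-\varepsilon)U$. Scaling gives $L_+\Psi=-2\Xi$, $\langle\Psi,U\rangle=-3E/2$ and $\ell_+(\Psi)=-\|\nabla u\|^2<0$. Also $\Xi^2\lesssim G(U)+U^2/R^2$, so $\|\Xi\|\lesssim R$. Applying Eq. (12) to $A+2\langle A,U\rangle\Psi/(3E)$, we obtain, for all $A\in\mathcal X$,

$$\ell_+(A)\ge\frac{8}{3E}\langle A,U\rangle\langle A,\Xi\rangle\ge-CR^{-1/2}\|A\|^2. \tag{13}$$

A transverse shift and a tilt of the soliton generate two zero modes of $\mathcal L_1$,

$$(P,S)=(U_r,\ sU/r)\quad\text{and}\quad(P,S)=(w,\ sTU/r),\qquad w=TU_r-rU_T. \tag{14}$$

Direct differentiation of Eq. (3) confirms that both satisfy

$$(L_++r^{-2})P=2sS/r^2,\qquad (L_-+r^{-2})S=2sP/r^2. \tag{15}$$

The tilt mode is nonnegative for $T>0$. Indeed, by Eq. (11) the negative part $w_-$ of $w$ in that half-space vanishes near the axis. Testing Eq. (15) with it gives $\ell_+(w_-)+\|w_-/r\|^2\le0$. The odd extension of $w_-$ is orthogonal to $U$, so Eq. (12) forces $w_-=0$.

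Since $w$ is the derivative of $U$ with respect to the polar angle, $U$ increases along each meridian from the pole to the equator. Together with $U_T\le0$, this yields

$$U(x)\ge U(x')\qquad\text{whenever } r\ge r' \text{ and } |x|\le|x'|. \tag{16}$$

We also need the bounds

$$(1+r)^{-2}\lesssim P/S\lesssim(1+r)^2. \tag{17}$$

They hold for the tilt mode at $T\ge1$, and for the shift mode at any point whose unit neighborhood has $U_r\ge0$. The upper bound follows from Eq. (11). So does the lower bound for $r\le r_1$, where $r_1<1$ is a small constant. At a point $x$ with $r>r_1$, Eqs. (11) and (15) give $(-\Delta+C)P\ge cS(x)/r^2$ on the ball of radius $r_1/2$ about $x$. Comparison with the Dirichlet solution on that ball gives $P(x)\gtrsim S(x)/r^2$.

The first main estimate says that a soft phase perturbation cannot concentrate on the surface of the drop. For every $B\in\mathcal X$ that vanishes at $r\le3$,

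$$\mathcal T(B)\equiv\int\Big[|\nabla B|^2+\big(r^{-2}+|U-U_*|\big)B^2\Big]\lesssim\ell_-(B)+\|B\|\,\ell_-(B)^{1/2}+\frac{\|B\|^2}{R}. \tag{18}$$

To prove it, we compare $U$ with $Ug$, where $0\le g\le1$ is an axisymmetric function that cuts away part of the drop. Put

$$M(t)=\frac{G(t)}{t^2}-h(t)=\frac{p-1}{p+1}t^{p-1}-\frac{q-1}{q+1}t^{q-1}.$$

This function is positive on $(0,U_*)$ and has a simple zero at $U_*$. Testing Eq. (3) with $Ug^2$ and with $U$ gives

$$J(Ug)-J(U)=\int\Big[U^2|\nabla g|^2+G(Ug)-g^2G(U)-(1-g^2)U^2\big(M(U)+\varepsilon\big)\Big].$$

By Eq. (9), the left side is at least $-CR^{-1}\int U^2(1-g)$. Moreover, $|G(Ug)-g^2G(U)|\lesssim U^2g(1-g)$. Therefore

$$\int U^2M(U)(1-g)\le C\int U^2\Big[|\nabla g|^2+g(1-g)+\frac{1-g}{R}\Big]. \tag{19}$$

By density, take $B$ smooth with compact support in $r>3$. Set $f=(B/U)^2$ and $g_t=1-\zeta*\mathbf 1_{\{f>t\}}$, where $\zeta$ is a radial mollifier supported in the unit ball. Both $|\nabla g_t|^2$ and $g_t(1-g_t)$ are bounded at $x$ by

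$$C\iint_{|y-x|,\,|y'-x|<1}\big|\mathbf 1_{\{f(y)>t\}}-\mathbf 1_{\{f(y')>t\}}\big|\,dy\,dy'.$$

By Poincaré's inequality, the integral of this expression over $t>0$ is at most $C\int_{|y-x|<1}|\nabla f|\,dy$. The same bound holds for $|f-\zeta*f|(x)$, and $\int_0^\infty(1-g_t)\,dt=\zeta*f$. By Eq. (11), the values of $U$ on each relevant unit ball are comparable. Integrating Eq. (19) over $t$ thus gives

$$\int M(U)B^2\le C\int U^2\Big(|\nabla f|+\frac fR\Big)\le C\Big(\|B\|\,\ell_-(B)^{1/2}+\frac{\|B\|^2}{R}\Big).$$

Finally, $h(0)>0$ and $h(U_*)=0$. For a large constant $C_1$, Eq. (10) therefore gives $h(U)-\varepsilon+C_1M(U)\ge c|U-U_*|-C/R$. Adding $C_1\int M(U)B^2$ to $\ell_-(B)$ proves Eq. (18).

We use Eq. (18) first to bound the size of the soliton. Let $W=|\nabla U|^2+G(U)$, and let $\tau(r)$ be the length of the set $\{T:U(r,T)>U_*/2\}$. As in the theory of phase boundaries [12], $W\ge2\sqrt G\,|\nabla U|$. Hence the integral of $W$ along any ray that starts where $U>U_*/2$ is at least $c$. Radial rays give $r\tau(r)\lesssim j\lesssim R^2$. Rays parallel to the axis, together with $U^2\lesssim G(U)$ for $U\le U_*/2$, then give

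$$\int U^2\,dT\lesssim(1+R^2/r)\int W\,dT.$$

Take $\varphi=\min\{(e^{r/R}-e)_+,N\}$ with $N\ge1$, and put $I=\int U^2(1+\varphi)^2$. Since $|\nabla\varphi|\lesssim(1+\varphi)/R$, Eq. (18) with $B=U\varphi$ gives $\int W\varphi^2\lesssim I/R$. Splitting $I$ at $r=\Lambda R$, with $\Lambda\ge2$, we find

$$I\le e^{2\Lambda}E+C(R^{-1}+\Lambda^{-1})I.$$

Fix $\Lambda$ large and let $N\to\infty$. The result is $\int e^{2r/R}(U^2+RW)\lesssim R^3$. Equations (11) and (16) turn this into

$$U\lesssim\min(1,r)\,\min\big(1,R^{3/2}e^{-|x|/R}\big). \tag{20}$$

With $R_1=2R\ln R$, the last two bounds give

$$\|rU\|^2\lesssim R^5,\qquad\|r\Xi\|\lesssim R^2,\qquad\|U/r\|^2\lesssim R\ln^2R,\qquad\|r^{-5/4}TU\|^2\lesssim R_1^3. \tag{21}$$

For $|x|>R_1$ we have $U\lesssim R^{-1/2}$, so the potentials in $L_\pm$ exceed $\kappa_*/2$ there. Consequently

$$c\|A\|_{\mathcal X}^2\le\ell_\pm(A)+CR_1^2\|A/r\|^2. \tag{22}$$

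The last fact we need about the shape is that the shift mode is positive deep inside the drop:

$$U_r>0\qquad\text{for }|x|<c_0R,\ r>0, \tag{23}$$

where $c_0>0$ is a constant. Two integral bounds lead to it. First, multiply Eq. (3) by $rU_r$ and integrate with the measure $dr\,dT$. With Eq. (20), this gives

$$\iint W\,dr\,dT=\iint(\varepsilon+s^2r^{-2})U^2\,dr\,dT\lesssim R\ln^2R. \tag{24}$$

Second, $r^{3/4}w$ is odd in $T$, so Eqs. (12) and (15) give

$$0\le\ell_+(r^{3/4}w)=2s^2\int r^{-3/2}TUw-\frac7{16}\int r^{-1/2}w^2.$$

By the Cauchy–Schwarz inequality and Eq. (21),

$$\iint r^{1/2}w^2\,dr\,dT\lesssim R_1^3. \tag{25}$$

Fix $0<U_1<U_2<U_*$ such that $G''\ge c$ on $[U_1,\infty)$. The set $\{U<U_2\}$ carries energy $O(R^2)$. So the set $\{U\ge U_2\}$, which lies in $|x|<R_1$, has volume at least $cR^3$. For a small constant $c_0$, the radii $\rho\ge2c_0R$ whose spheres meet it therefore form a set $\mathcal I$ with $|\mathcal I|\gtrsim R/\ln^2R$.

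Put $r_0=R^{1/5}$, and suppose that $U<U_1$ at $r=r_0$ on each of these spheres. Then $U$ rises from $U_1$ to $U_2$ along each meridian inside the planar set

$$\Sigma=\{(r,T):\ r\ge r_0,\ T>0,\ |x|\in\mathcal I,\ U_1\le U\le U_2\}.$$

By Eq. (24), the area of $\Sigma$ is $O(R\ln^2R)$. Equation (25) then gives

$$(U_2-U_1)|\mathcal I|=\iint_\Sigma\frac{w}{|x|}\,dr\,dT\lesssim\frac1R\,(R\ln^2R)^{1/2}\big(r_0^{-1/2}R_1^3\big)^{1/2}\lesssim R^{19/20}\ln^{5/2}R,$$

which is a contradiction. By Eq. (16), there is therefore a radius $\rho\in[2c_0R,R_1]$ such that $U\ge U_1$ throughout the region $r\ge r_0$, $|x|\le\rho$.

Now consider the sphere $|x|=\rho/2$. Around a point on it with $r\ge2r_0$, the ball of radius $r_0$ lies in that region. On this ball, Eq. (15) gives $(-\Delta+\mathcal V)U_r\ge cR_1^{-3}$ with $c\le\mathcal V\le C$. Since $|U_r|\le C$, the maximum principle gives $U_r\ge cR_1^{-3}-Ce^{-cr_0}>0$ at the center. At the other points of the sphere, $r\le2R^{1/5}$ and $|T|\gtrsim R$, so Eqs. (11) and (17) give

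$$\frac{rU_r}{U}=\frac{rw}{TU}+\frac{r^2U_T}{TU}\ge\frac{c}{(1+r)^2}-\frac{Cr^2}{R}>0.$$

The negative part of $U_r$ thus splits into two disjoint pieces, one inside and one outside the sphere. By Eq. (15), $\ell_+$ is negative on each nonzero piece. By Eq. (12), $\ell_+$ cannot be negative on a two-dimensional space. The outer piece is nonzero because $U\to0$ as $r\to\infty$, so the inner piece vanishes. The strong maximum principle now gives Eq. (23).

We turn to the perturbations. The second main estimate is the near-orthogonality announced above. For $A,B\in\mathcal X$ with $\|A\|,\|B\|\le1$, and for $\delta\ge R^{-1/2}$,

$$\ell_+(A)\le\delta\quad\text{and}\quad\ell_-(B)+\|B/r\|^2\le\delta\qquad\Longrightarrow\qquad|\langle A,B\rangle|\lesssim\delta^{1/4}. \tag{26}$$

To see this, assume $\delta\le1$ and put $B_1=\chi(r/6)B$. Then $\|B-B_1\|\lesssim\delta^{1/2}$ and $\ell_-(B_1)\lesssim\delta$, so Eq. (18) gives $\mathcal T(B_1)\lesssim\delta^{1/2}$. Both $A$ and $B_1$ are bounded in $\mathcal X$. By Eq. (13), the form $\ell_++CR^{-1/2}\|\cdot\|^2$ is nonnegative, and its Cauchy–Schwarz inequality gives $|\langle L_+A,B_1\rangle|\lesssim\delta^{1/2}$. With $c_*=G''(U_*)/2>0$, we have

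$$c_*\langle A,B_1\rangle=\langle L_+A,B_1\rangle-\int\nabla A\cdot\nabla B_1-\int\Big[\frac{s^2}{r^2}+\frac{G''(U)}2-c_*-\varepsilon\Big]AB_1.$$

Since $|G''(U)/2-c_*|\lesssim|U-U_*|$, the two integrals are $O(\mathcal T(B_1)^{1/2}+R^{-1})$. This proves Eq. (26).

For $n=1$ we use the conserved form

$$F=Q_1+\omega K,\qquad\omega=R^{-1.95}.$$

Adding $\omega K$ amounts to passing to a rotating frame, a familiar device in the Krein-signature analysis of trapped vortices [13]. The motivation for this value of $\omega$ is that it lies between the expected precession frequency of the vortex line, $R^{-2}\ln R$, and the capillary frequency, $R^{-3/2}$. The proof does not use these frequencies.

Set $\gamma=0.99$ and $d=R^{0.99}$, and define $\alpha(r)\in[0,\pi/2]$ by

$$\tan(\alpha/2)=\min\{1,\ d^{-\gamma}r,\ d^{-\gamma}r^\gamma\}.$$

We claim that $F$ has at most one nonpositive direction. More precisely,

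$$F(\psi)\ge cR_1^{-2}\|\psi\|^2\qquad\text{whenever }\langle A\sin\alpha,U\rangle=0. \tag{27}$$

The axis has zero capacity, so we may take $\psi$ smooth with compact support in $r>0$. Write $(a,b)=\psi\sin\alpha$ and $(\tilde a,\tilde b)=\psi\cos\alpha$, and let

$$D=\ell_+(a)+\ell_-(b)+\|a/r\|^2+\|b/r\|^2.$$

All four terms are nonnegative by Eq. (12). For $r<d$ we have $\sin\alpha\ge r/d$. Together with Eq. (22), this gives

$$\int_{r<d}|\psi|^2\le d^2D,\qquad\|\psi\|^2\lesssim R_1^2D. \tag{28}$$

The localization formula gives $F=F_{\rm in}+F_{\rm out}-\int\alpha'^2|\psi|^2$, where

$$F_{\rm in}=Q_1(\tilde a,\tilde b)+2\omega\int\beta\,\tilde a\tilde b,\qquad F_{\rm out}=D-4s\int\frac{ab}{r^2}+2\omega\int k\,ab,$$

$$\beta=1-\chi(r\sqrt\omega),\qquad k=1+\chi(r\sqrt\omega)\cot^2\alpha.$$

The derivative $\alpha'$ equals $\sin\alpha/r$ for $r<1$, equals $\gamma\sin\alpha/r$ for $1<r<d$, and vanishes for $r>d$. Therefore

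$$\int\alpha'^2|\psi|^2\le\gamma^2D+4d^{-2\gamma}\int_{r<1}|\psi|^2. \tag{29}$$

Below, $\rho_0>1$ is a large constant, to be fixed before $R\to\infty$.

We bound $F_{\rm in}$ with the positive zero modes, as is done for the Ginzburg–Landau vortex [14]. Suppose that a pair (14) is positive on the support of some $(A_0,B_0)$, and put $\nu=S/P$. Then Eq. (15) gives

$$\ell_+(A_0)+\|A_0/r\|^2=\int\Big[P^2\Big|\nabla\frac{A_0}P\Big|^2+\frac{2s\nu}{r^2}A_0^2\Big],$$

and there is a similar identity for $B_0$. Hence $Q_1(A_0,B_0)\ge\int2sr^{-2}(\nu^{1/2}A_0-\nu^{-1/2}B_0)^2$. Since $\omega\beta\le r^{-2}$, it follows that

$$Q_1(A_0,B_0)+2\omega\int\beta A_0B_0\ge\omega\int\beta\,(\nu A_0^2+\nu^{-1}B_0^2).$$

Localize $(\tilde a,\tilde b)$, which is supported in $r\le d$, to the three regions $|T|<c_0R/2$ and $\pm T>c_0R/4$. The cutoffs have gradients $O(1/R)$. In the middle region use the shift mode, which is positive by Eq. (23). In the other two use the tilt mode with the appropriate sign. Equations (17) and (28) then give

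$$F_{\rm in}\ge c\rho_0^{-2}\omega\int_{r<\rho_0}|\psi|^2-C(d/R)^2D. \tag{30}$$

In $F_{\rm out}$, consider first the term containing $\omega$. On the support of $\chi(r\sqrt\omega)$ we have $\sin\alpha\gtrsim R^{-0.015}$, so $k+r|k'|\lesssim R^{0.03}$. By Eqs. (12) and (28), the functions $a$ and $R^{-0.03}kb$, divided by $CR_1D^{1/2}$, satisfy the hypotheses of Eq. (26) with $\delta=R^{-1/2}$. Thus

$$\omega\Big|\int k\,ab\Big|\lesssim\omega R^{0.03}R_1^2R^{-1/8}D\lesssim R^{-0.045}(\ln R)^2D.$$

For the other term, put $\eta=\chi(r/\rho_0)/r$, $\eta_1=\rho_0\eta/4\le1/2$ and $\eta_2=(1-\eta_1^2)^{1/2}$. Since $|\eta_i'|\lesssim1/r$, localization gives $\ell_+(\eta_1a)+\ell_+(\eta_2a)\lesssim D$. Since $\langle a,U\rangle=0$ and $0\le1-\eta_2\le\rho_0^2/r^2$, we also have

$$|\langle\eta_2a,U\rangle|\le\rho_0^2\|a/r\|\,\|U/r\|,\qquad|\langle\eta_2a,\Xi\rangle|\le\|a/r\|\,\|r\Xi\|.$$

Equations (13) and (21) now give $\ell_+(\eta_2a)\ge-C\rho_0^2R^{-1/2}(\ln R)D\ge-D$. Hence $\ell_+(\eta a)\le CD/\rho_0^2$. Equation (12) gives $\ell_-(\eta b)+\|\eta b/r\|^2\lesssim D/\rho_0^2$, and $\|\eta a\|^2,\|\eta b\|^2\le D$. Applying Eq. (26) once more, we obtain $|\int\eta^2ab|\lesssim\rho_0^{-1/2}D$.

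The rest of $\int ab/r^2$ comes from $r<\rho_0$, where we use $\sin\alpha\le2d^{-\gamma}r$. Altogether,

$$F_{\rm out}\ge\big[1-C\rho_0^{-1/2}-o(1)\big]D-Cd^{-2\gamma}\int_{r<\rho_0}|\psi|^2. \tag{31}$$

Combining Eqs. (29)–(31),

$$F\ge\big[1-\gamma^2-C\rho_0^{-1/2}-o(1)\big]D+\big[c\rho_0^{-2}\omega-Cd^{-2\gamma}\big]\int_{r<\rho_0}|\psi|^2.$$

Fix $\rho_0$ so that the first bracket has a positive limit. The second bracket is positive for large $R$, because $d^{-2\gamma}=R^{-1.9602}=o(\omega)$. With Eq. (28), this proves Eq. (27).

The one remaining direction belongs to the free motion of the soliton. Let $\psi_1=(U_r,sU/r)$ be the shift mode and $\psi_2=(0,rU)$ the boost mode. They satisfy

$$\mathcal L_1\psi_1=0,\qquad\mathcal L_1\psi_2=-2\sigma\psi_1,\qquad K(\psi_1)=K(\psi_2)=0,\qquad\langle\sigma\psi_1,\psi_2\rangle=-E.$$

Every $\psi$ therefore has a unique decomposition $\psi=\xi_1\psi_1+\xi_2\psi_2+y$ with $\langle\sigma y,\psi_1\rangle=\langle\sigma y,\psi_2\rangle=0$. Equation (5) preserves these two conditions. Moreover, $\xi_1=-\langle A,rU\rangle/E$ and

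$$F(\psi)=2E(\xi_2^2-\omega\xi_1\xi_2)+F(y). \tag{32}$$

Choose $\psi_0$ in the span of $\psi_1,\psi_2$ with $F(\psi_0)<0$. It cannot satisfy the constraint in Eq. (27), so for each $y$ some $y+t\psi_0$ does. Then

$$F(y)=F(y+t\psi_0)+t^2|F(\psi_0)|\ge cR_1^{-2}\|y+t\psi_0\|^2+t^2|F(\psi_0)|.$$

Thus $F(y)$ controls $\|y\|^2$. Since the nonlinear terms contribute only bounded potentials, it also controls the $H^1$ norm of the corresponding perturbation (4). Conservation of $F$ keeps $y$ bounded. The other part evolves as $(\xi_1-2i\xi_2Z)\psi_1+\xi_2\psi_2$, which is the uniform drift. This proves (a) and (b) for $n=1$.

The higher indices follow from the inequality

$$Q_1(\psi)\ge-\tfrac12\|\psi/r\|^2,\qquad\psi\in\mathcal X\times\mathcal X. \tag{33}$$

Suppose that it fails for some $\psi$ with $\|\psi\|=1$. Minimizing Eq. (32) over $\xi_2$ gives $F\ge-\omega^2\langle A,rU\rangle^2/(2E)$. Therefore

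$$\|\psi/r\|^2\le4\omega|\langle A,B\rangle|+\omega^2\langle A,rU\rangle^2/E. \tag{34}$$

By Eq. (21), the right side is $O(R^{-1.9})$. Equation (7) then gives $\ell_+(A)+\ell_-(B)\le CR^{-1.9}$. By Eq. (13), each of these two terms is at most $CR^{-1/2}$.

Equation (26), with $\delta=CR^{-1/2}$, now applies to the pair $(A,B)$. It also applies to $A$ and $rU/(CR^{5/2})$, because $\ell_-(rU)=E$. Hence $|\langle A,B\rangle|\lesssim R^{-1/8}$ and $|\langle A,rU\rangle|\lesssim R^{5/2-1/8}$. Equation (34) improves to

$$\|\psi/r\|^2\lesssim R^{-2.075}=o(R_1^{-2}).$$

Then Eq. (22) gives $\|\psi\|^2=o(1)$, a contradiction. So Eq. (33) holds.

For $n\ge2s$, Eqs. (7) and (33) give

$$Q_n\ge Q_1+(n-1)(n+1-2s)\|\psi/r\|^2\ge cn^2\|\psi/r\|^2,\qquad Q_n\ge\ell_+(A)+\ell_-(B).$$

Using Eq. (22) again, we obtain

$$Q_n(\psi)\ge cR_1^{-2}\big(\|\psi\|_{\mathcal X}^2+n^2\|\psi/r\|^2\big),\qquad n\ge2s. \tag{35}$$

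The conserved form $Q_n$ is thus equivalent to the squared $H^1$ norm of the perturbation, uniformly in $n$. This proves (a) and (b) for these indices.

For $n=0$, an eigenmode satisfies $\lambda A=iL_-B$ and $\lambda B=iL_+A$. If $\mathrm{Re}\,\lambda\ne0$, the first equation gives $\langle A,U\rangle=0$, and conservation of $Q_0$ gives $Q_0=0$. By Eq. (12), $L_-B=0$, and so $A=B=0$.

Finally, the full linearized operator is a relatively compact perturbation of the free one, so any spectrum off the imaginary axis consists of eigenvalues (compare Ref. [4]). An eigenfunction has a nonzero component with some index $n$. For $s=1$ all indices have been covered, which completes the proof of (a).

It remains to prove the nonlinear statement (c). Take a field of energy $E$ in the stated symmetry class, within $H^1$ distance $\delta_0$ of a soliton with propagation constant $\kappa$. Write it as $u=u_0+u_1$, where $u_0$ is the component proportional to $e^{is\theta}$. Then $u_1$ contains only indices $n\ge m\ge2s$.

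The functional $\mathcal S=H+\kappa E$ is $C^2$ on $H^1$, and its first variation at $u_0$ vanishes in the direction $u_1$ by symmetry. Equation (35) and continuity of the second variation give $\mathcal S(u)\ge\mathcal S(u_0)+c_E\|u_1\|_{H^1}^2$ for small $\delta_0$. Here $c_E>0$ and $\delta_0$ are uniform over the set of solitons, since that set is compact up to shifts.

Let $\hat u_0=u_0\sqrt E/\|u_0\|$. The normalizing factor differs from $1$ by $O(\|u_1\|^2)$, and $\mathcal S'=O(\delta_0)$ near the soliton, with constants depending on $E$. Hence $|\mathcal S(\hat u_0)-\mathcal S(u_0)|\le C_E\delta_0\|u_1\|^2$. After reducing $\delta_0$, we have

$$H(u)\ge H(\hat u_0)+\tfrac12c_E\|u_1\|_{H^1}^2. \tag{36}$$

We finish with the argument of Cazenave and Lions [15]. If (c) were false, a sequence of initial data converging to the set of solitons would evolve to fields at a fixed small positive distance from that set. After multiplication by factors tending to $1$, these fields have energy $E$, and their Hamiltonians tend to the minimum for spin $s$. By Eq. (36), $u_1\to0$ and the fields $\hat u_0$ form a minimizing sequence. Such a sequence approaches the set of solitons, which is a contradiction. The theorem is proved.

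In conclusion, broad 3D solitons with spin 1 are spectrally stable for every pair of competing powers $1<p<q\le5$. This turns the numerical finding of Ref. [5] into a theorem at large energy, and establishes the generality proposed there for this class of nonlinearities. The splitting mode $n=2$ is controlled at the nonlinear level, for unlimited propagation distance. The special role of $s=1$ also has a simple explanation: it is the only spin for which the range $2\le n\le2s-1$ is empty.

The proof does not give a numerical value of $E_0$, does not show that the minimizer is unique, and does not decide the indices $2\le n\le2s-1$ for $s\ge2$. We also make no claim of nonlinear stability against perturbations without rotational symmetry. Spectral stability alone need not imply it, as the conditional instability results of Ref. [16] for 2D vortices indicate.

---

[1] R. Killip, T. Oh, O. Pocovnicu, and M. Vişan, Arch. Ration. Mech. Anal. **225**, 469 (2017); M. Lewin and S. Rota Nodari, Calc. Var. **59**, 197 (2020).

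[2] W. J. Firth and D. V. Skryabin, Phys. Rev. Lett. **79**, 2450 (1997); B. A. Malomed, Physica D **399**, 108 (2019).

[3] M. Quiroga-Teixeiro and H. Michinel, J. Opt. Soc. Am. B **14**, 2004 (1997); I. Towers *et al.*, Phys. Lett. A **288**, 292 (2001).

[4] R. L. Pego and H. A. Warchall, J. Nonlinear Sci. **12**, 347 (2002).

[5] D. Mihalache, D. Mazilu, L.-C. Crasovan, I. Towers, A. V. Buryak, B. A. Malomed, L. Torner, J. P. Torres, and F. Lederer, Phys. Rev. Lett. **88**, 073902 (2002).

[6] Y. V. Kartashov, B. A. Malomed, L. Tarruell, and L. Torner, Phys. Rev. A **98**, 013612 (2018).

[7] J. Bellazzini and C. Bonanno, arXiv:0903.3301.

[8] T. Tao, M. Visan, and X. Zhang, Commun. Partial Differ. Equ. **32**, 1281 (2007).

[9] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[10] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984); H. Brezis and E. Lieb, Proc. Am. Math. Soc. **88**, 486 (1983).

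[11] B. Gidas, W.-M. Ni, and L. Nirenberg, Adv. Math. Suppl. Stud. **7A**, 369 (1981).

[12] L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987).

[13] R. Kollár and R. L. Pego, arXiv:1103.0157.

[14] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer, and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511. The comparison of higher indices with $n=1$ also comes from this literature.

[15] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[16] S. Cuccagna and M. Maeda, arXiv:1508.03146.
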